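\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Xb}{\overline{X}}

\title{Algebraic entropy of geometrically finite groups:\\ a proof from one angle estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alperin and Noskov that a nonelementary geometrically finite group of isometries of a pinched Hadamard manifold uniformly contains free groups of rank two, and so has nonzero algebraic entropy. The argument rests on one consequence of the law of cosines and gives an explicit bound.
\end{abstract}

\section{Introduction}

For a subset $S$ of a group, let $B_S(k)$ be the set of products of at most $k$ elements of $S\cup S^{-1}$. If $S$ is finite and generates $\Gamma$, the {\sf growth rate} is $\omega(\Gamma,S)=\lim_k |B_S(k)|^{1/k}$. The {\sf entropy} of $\Gamma$ is the infimum of $\ln\omega(\Gamma,S)$ over all such $S$. It can vanish even when $\Gamma$ grows exponentially \cite{W}. Following \cite{AN}, we say that $\Gamma$ has the {\sf UFG-property} if there is an $N$ such that, for every generating set $S$, the ball $B_S(N)$ contains a basis of a free group of rank two. In that case $|B_S(Nk)|\ge 3^k$, so the entropy is at least $(\ln 3)/N$.

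Our purpose is to give a simpler proof of the following result.

\begin{theorem}\label{main}
{\rm (Alperin--Noskov \cite{AN})}
Let $\Gamma$ be a geometrically finite group of isometries of a pinched Hadamard manifold. If $\Gamma$ is nonelementary, then it has the UFG-property, and therefore positive entropy.
\end{theorem}

We obtain $N=6M^2+2M+2$, where $M$ bounds the number of elements of $\Gamma$ that move a given point of the neutered space by at most $24$. The same $N$ serves for all nonelementary subgroups of $\Gamma$. Torsion is allowed, and the lower curvature bound is not used.

As in \cite{D,K,AN,X}, there are two steps: find a short hyperbolic element $g$, and show that bounded powers of $g$ and of a conjugate generate a free group. Here the geometry of both steps comes from Lemma \ref{angle}, which says that a distant half-space subtends a small angle.

In the first step, the usual arguments prove that a product is hyperbolic by a local-to-global criterion for broken geodesics. We use instead that a nonhyperbolic product almost fixes some point, and apply Lemma \ref{angle} to that point. In the second step, the proofs in \cite{AN,X} locate the place where two axes come closest, and treat nearby and remote axes separately. We play ping-pong with the set of points nearer to the first axis and the set of points nearer to the second. This requires no base point and no division into cases. As a result we need no estimates for $\delta$-hyperbolic polygons or quasigeodesics, no path metric on the neutered space, and no Margulis lemma.

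These two devices are the contribution of this note, and the other ideas are borrowed. Lemma \ref{short} is a Riemannian form of Koubi's Proposition 3.2 in \cite{K}, whose model is Serre's lemma for trees \cite{S}. Pushing the base point towards its farthest translate is Koubi's idea, and the alternative (\ref{alt}) has a counterpart for Gromov products in \cite{CJY}. Lemma \ref{two} is a version of the familiar contraction property of geodesics. The pigeonhole argument in Lemma \ref{sep} comes from \cite[Lemma 6.2]{AN}, and Lemma \ref{axis} follows Xie \cite{X}.

Theorem \ref{main} has been extended in several directions. Xie \cite{X} treated relatively hyperbolic groups, and uniformity over their subgroups is proved in \cite{CJY,KLN}. For nonelementary discrete groups in pinched negative curvature there are bounds depending only on dimension and pinching. Besson, Courtois and Gallot \cite{BCG} bound the entropy, Breuillard and Fujiwara \cite{BF} find short free semigroups, and Dey, Kapovich and Liu \cite{DKL} find short free groups when the generators are two nonelliptic isometries. Fujiwara and Tanaka \cite{FT} construct uniform Schottky sets. We use none of these results, and our constant, like that of \cite{AN}, depends on $\Gamma$.

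\section{Miscellany about Hadamard manifolds}

Throughout, $X$ is a complete simply connected Riemannian manifold with sectional curvature at most $-1$. We write $|x-y|$ for the distance between points, $d(x,C)$ for the distance to a set, and $\angle_x(y,z)$ for the angle between the segments $[x,y]$ and $[x,z]$. Besides the first variation formula we use the following textbook facts; see \cite{BGS}, \cite[Part II]{BH} and \cite{B}.

\begin{enumerate}
\item[(a)] If two sides of a triangle have lengths $r,l$ and meet at an angle $\theta$, then the length $c$ of the third side satisfies
\[
\cosh c\ge\cosh r\cosh l-\sinh r\sinh l\cos\theta .
\]

\item[(b)] The nearest point projection $\pi_C$ to a nonempty closed convex set $C$ does not increase distances. It commutes with the isometries preserving $C$.

\item[(c)] Isometries extend to homeomorphisms of the compact space $\Xb=X\cup\partial X$. If $x_n\to\xi\in\partial X$ and $|x_n-y_n|$ is bounded, then $y_n\to\xi$. The closure of a horoball meets $\partial X$ in a single point, its {\sf centre}. A finite group of isometries fixes a point of $X$.

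\item[(d)] An isometry $g$ is {\sf hyperbolic} exactly when $\|g\|=\inf_x|gx-x|$ is positive. The points where this infimum is attained then form a bi-infinite geodesic, the {\sf axis}, which $g$ translates by $\|g\|$. Nonzero powers of $g$ are hyperbolic with the same axis.
\end{enumerate}

\begin{lemma}\label{angle}
{\sf (A distant half-space looks small)}
If $|w-x|>6$ and $|z-w|\le|z-x|+1$, then $z\ne x$ and $\angle_x(z,w)<\pi/12$.
\end{lemma}

\proof Clearly $z\ne x$. Put $r=|z-x|$, $l=|w-x|$ and $\theta=\angle_x(z,w)$. Since $\cosh|z-w|\le\cosh(r+1)\le e\cosh r$, dividing (a) by $\cosh r\sinh l$ gives
\[
\tanh r\,\cos\theta\ \ge\ \frac{\cosh l-e}{\sinh l}\ >\ 1-\frac{e}{\sinh 6}\ >\ 0.98 .
\]
Hence $\cos\theta>0.98>\cos(\pi/12)$.
\qed

\begin{lemma}\label{two}
{\sf (Two geodesics)}
Let $A,B$ be bi-infinite geodesics, and let each of the points $z,z'$ be at least as near to $B$ as to $A$. If $y\in[\pi_Az,\pi_Az']$ is at distance more than $6$ from both ends of this segment, then $d(y,B)\le6$.
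\end{lemma}

\proof Suppose that $d(y,B)>6$. Then the points $p=\pi_Az$, $w=\pi_Bz$ and $q=\pi_By$ are all at distance more than $6$ from $y$. By the hypothesis and (b),
\[
|z-w|\le|z-p|\le|z-y|,\qquad |w-q|\le|w-y| .
\]
By Lemma \ref{angle}, each of $\angle_y(p,z)$, $\angle_y(z,w)$ and $\angle_y(w,q)$ is less than $\pi/12$. Thus $\angle_y(\pi_Az,q)<\pi/4$, and likewise $\angle_y(\pi_Az',q)<\pi/4$. This is impossible, because $\angle_y(\pi_Az,\pi_Az')=\pi$.
\qed

\section{Hyperbolic isometries from large displacement}

For a finite set $T$ of isometries put $|T|_x=\max_{a\in T}|ax-x|$.

\begin{lemma}\label{short}
{\sf (Large displacement gives a hyperbolic product)}
Let $T=T^{-1}$ be a finite set of isometries and let $Z\subset X$ be a convex $T$-invariant set. Suppose that $y\mapsto|T|_y$ attains its minimum over $Z$ at $x$, and that $|T|_x>6$. Then some product of two elements of $T$ is hyperbolic.
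\end{lemma}

\proof Suppose not. The set $T_0=\{a\in T:|ax-x|=|T|_x\}$ is closed under inversion. For $a,b\in T_0$ write $\angle(a,b)=\angle_x(ax,bx)$. We claim that
\begin{equation}\label{alt}
\angle(a,b)<\pi/6\qquad\mbox{or}\qquad\angle(a^{-1},b^{-1})<\pi/6 .
\end{equation}
Since $a^{-1}b$ is not hyperbolic, there is a point $z\in X$ with $|az-bz|\le1$. If $|z-x|\le|az-x|$, then both $ax$ and $bx$ lie within $|az-x|+1$ of $az$. By Lemma \ref{angle} their directions at $x$ are within $\pi/12$ of the direction of $az$, which gives the first inequality. If $|az-x|\le|z-x|$, then both $a^{-1}x$ and $b^{-1}x$ lie within $|z-x|+1$ of $z$, and the second inequality follows in the same way.

Taking $b=a^{-1}$ in (\ref{alt}) shows that $\angle(a,a^{-1})<\pi/6$ for every $a\in T_0$. Since
\[
\angle(a,b)\le\angle(a,a^{-1})+\angle(a^{-1},b^{-1})+\angle(b^{-1},b),
\]
either alternative in (\ref{alt}) yields $\angle(a,b)<\pi/2$.

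Fix $a\in T_0$ and let $x_t\in Z$ be the point of $[x,ax]$ at distance $t$ from $x$. For every $b\in T_0$ the first variation formula gives
\[
\frac{d}{dt}\Big|_{t=0}|bx_t-x_t|=-\cos\angle(a,b)-\cos\angle(a,b^{-1})<0 .
\]
For $b\in T\setminus T_0$ and small $t$ we have $|bx_t-x_t|<|T|_x$ by continuity. So $|T|_{x_t}<|T|_x$ for small $t>0$, contrary to the choice of $x$.
\qed

\section{Geometrically finite groups}

We use the definitions of \cite[Section 4]{AN}. A group of isometries of $X$ is {\sf elementary} if it fixes a point of $\Xb$ or preserves a bi-infinite geodesic.

\begin{definition}\label{gf}
{\rm A group $\Gamma$ of isometries acting properly on $X$ is {\sf geometrically finite} if there are a nonempty closed convex invariant set $Z\subset X$ and an invariant family $\mathcal H$ of pairwise disjoint closed horoballs, possibly empty and with finitely many orbits, such that $\Gamma$ acts cocompactly on the {\sf neutered space}
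\[
X_\Gamma=Z\setminus\bigcup_{H\in\mathcal H}\mathrm{Int}\,H .
\]}
\end{definition}

Fix such $\Gamma$, $Z$ and $\mathcal H$ for the rest of the paper. We need two immediate consequences of the definition.

\begin{enumerate}
\item[(G1)] There is an integer $M\ge1$ such that, for each $y\in X_\Gamma$, at most $M$ elements $\gamma\in\Gamma$ satisfy $|\gamma y-y|\le24$.
\item[(G2)] A connected subset of $Z$ that misses $X_\Gamma$ lies in one horoball of $\mathcal H$.
\end{enumerate}

In (G1) the number of such elements depends only on the orbit of $y$. So $y$ may be taken in a fixed compact set, and properness gives the bound. In (G2) the subset is covered by the disjoint open sets $\mathrm{Int}\,H$.

\begin{lemma}\label{axis}
{\sf (Axes meet the neutered space)}
Let $g\in\Gamma$ be hyperbolic with axis $A$. Then every closed segment of $A$ of length $\|g\|$ meets $X_\Gamma$, and $M\|g\|>24$.
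\end{lemma}

\proof If $p\in A$, then $g$ moves $\pi_Zp$ by at most $\|g\|$, so $\pi_Zp\in A$. The convex set $Z$ contains the $\langle g\rangle$-orbit of this point, and hence all of $A$. By (c) no horoball contains $A$, so (G2) provides a point $y\in A\cap X_\Gamma$. Its $\langle g\rangle$-orbit meets every closed segment of $A$ of length $\|g\|$. The $M+1$ distinct elements $1,g,\dots,g^M$ move $y$ by at most $M\|g\|$, so $M\|g\|>24$ by (G1).
\qed

\section{Uniform hyperbolic elements}

\begin{lemma}\label{hyp}
If the elements of $S\subset\Gamma$ have no common fixed point in $\Xb$, then $B_S(2M)$ contains a hyperbolic element.
\end{lemma}

\proof Fixed point sets are closed in the compact space $\Xb$, so we may assume that $S$ is finite. By (c) the group $\langle S\rangle$ is infinite. Hence the balls $B_S(k)$ increase strictly, and $T=B_S(M)$ has more than $M$ elements.

A minimizing sequence for the function $y\mapsto|T|_y$ on $Z$ cannot accumulate at a point of $\partial X$, since by (c) that point would be fixed by $S$. So the minimum is attained at some $x\in Z$. By Lemma \ref{short} it suffices to show that $|T|_x>6$.

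Suppose that $|T|_x\le6$, and let $D=\{y\in Z:|y-x|\le6\}$. Every element of $T$ moves every point of $D$ by at most $18$, so $D$ misses $X_\Gamma$ by (G1). Being convex, $D$ lies in one horoball $H\in\mathcal H$ by (G2). For each $s\in S$ both $x$ and $sx$ belong to $D$, so $sH$ meets $H$, and therefore $sH=H$. Thus $S$ fixes the centre of $H$, a contradiction.
\qed

\section{Free subgroups}

\begin{lemma}\label{sep}
{\sf (Powers change the nearer axis)}
Let $g,h\in\Gamma$ be hyperbolic, with $\|g\|=\|h\|$ and with distinct axes $A,B$. If $d(z,B)\le d(z,A)$ and $|n|\ge3M+1$, then $d(g^nz,A)<d(g^nz,B)$.
\end{lemma}

\proof Replacing $g$ by $g^{-1}$ if necessary, assume that $n>0$. Suppose that both $z$ and $g^nz$ are at least as near to $B$ as to $A$. Their projections to $A$ are $p=\pi_Az$ and $g^np$. By Lemma \ref{axis} we can choose $y\in[g^Mp,g^{M+1}p]\cap X_\Gamma$. For $0\le i\le M$ the point $g^iy$ lies on $[p,g^np]$ at distance at least $M\|g\|>6$ from both ends. So Lemma \ref{two} gives points $q_i\in B$ with $|g^iy-q_i|\le6$.

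The distance $|q_i-q_0|$ differs from $|g^iy-y|=i\|h\|$ by at most $12$. Since $h$ translates $B$ by $\|h\|$, there is $k_i\in\{i,-i\}$ with $|q_i-h^{k_i}q_0|\le12$. Hence
\[
|g^iy-h^{k_i}y|\le|g^iy-q_i|+|q_i-h^{k_i}q_0|+|q_0-y|\le24 .
\]
By (G1), two of the elements $g^{-i}h^{k_i}$, $0\le i\le M$, coincide. So a nonzero power of $g$ is a power of $h$. Then $A=B$ by (d), a contradiction.
\qed

\noindent{\bf Proof of Theorem \ref{main}.}
Let $S$ generate $\Gamma$, or more generally any nonelementary subgroup of $\Gamma$. Lemma \ref{hyp} gives a hyperbolic element $g\in B_S(2M)$, with axis $A$ say. Since $\langle S\rangle$ is nonelementary, some $s\in S$ does not preserve $A$. Then $h=sgs^{-1}$ has axis $B=sA\ne A$, and $\|h\|=\|g\|$. The sets
\[
U=\{z:d(z,A)<d(z,B)\},\qquad V=\{z:d(z,B)<d(z,A)\}
\]
are disjoint and nonempty. Put $u=g^{3M+1}$ and $v=h^{3M+1}=sus^{-1}$. Lemma \ref{sep}, applied to the pairs $(g,h)$ and $(h,g)$, shows that
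\[
u^kV\subset U,\qquad v^kU\subset V\qquad\mbox{for all }k\ne0 .
\]
We finish with the usual ping-pong argument. Every nonempty reduced word in $u,v$ is conjugate to a reduced word that begins and ends with a nonzero power of $u$. Such a word maps $V$ into $U$, so it is not the identity. Thus $u$ and $v$ freely generate a free group of rank two. Both lie in $B_S(N)$ for $N=2M(3M+1)+2$, and $N$ does not depend on $S$. This is the UFG-property, and the entropy is at least $(\ln3)/N>0$.
\qed

\begin{thebibliography}{BCG}

\bibitem[AN]{AN} R.~C. Alperin and G.~A. Noskov, Nonvanishing of algebraic entropy for geometrically finite groups of isometries of Hadamard manifolds, {\it Internat. J. Algebra Comput.} 15 (2005), 799--813; arXiv:math/0408160.

\bibitem[BGS]{BGS} W. Ballmann, M. Gromov and V. Schroeder, {\it Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, 1985.

\bibitem[BCG]{BCG} G. Besson, G. Courtois and S. Gallot, Uniform growth of groups acting on Cartan--Hadamard spaces, {\it J. Eur. Math. Soc.} 13 (2011), 1343--1371.

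\bibitem[B]{B} B.~H. Bowditch, Geometrical finiteness with variable negative curvature, {\it Duke Math. J.} 77 (1995), 229--274.

\bibitem[BF]{BF} E. Breuillard and K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, {\it Ann. Inst. Fourier} 71 (2021), 317--391.

\bibitem[BH]{BH} M.~R. Bridson and A. Haefliger, {\it Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[CJY]{CJY} Y. Cui, Y. Jiang and W. Yang, Lower bound on growth of non-elementary subgroups in relatively hyperbolic groups, arXiv:2103.02304.

\bibitem[D]{D} T. Delzant, Sous-groupes distingu\'es et quotients des groupes hyperboliques, {\it Duke Math. J.} 83 (1996), 661--682.

\bibitem[DKL]{DKL} S. Dey, M. Kapovich and B. Liu, Ping-pong in Hadamard manifolds, {\it M\"unster J. Math.} 12 (2019), 453--471.

\bibitem[FT]{FT} K. Fujiwara and R. Tanaka, Drift and joint minimal displacement for groups acting on hyperbolic spaces, arXiv:2610.19787.

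\bibitem[K]{K} M. Koubi, Croissance uniforme dans les groupes hyperboliques, {\it Ann. Inst. Fourier} 48 (1998), 1441--1453.

\bibitem[KLN]{KLN} R. Kropholler, R.~A. Lyman and T. Ng, Extensions of hyperbolic groups have locally uniform exponential growth, arXiv:2012.14880.

\bibitem[S]{S} J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem[W]{W} J.~S. Wilson, On exponential growth and uniformly exponential growth for groups, {\it Invent. Math.} 155 (2004), 287--303.

\bibitem[X]{X} X. Xie, Growth of relatively hyperbolic groups, {\it Proc. Amer. Math. Soc.} 135 (2007), 695--704; arXiv:math/0504191.

\end{thebibliography}

\end{document}
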